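\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gk}{\overline{\Gamma}_k}

\title{Continuity of Hessian Minors and Rigidity for Degenerate
Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider admissible \(C^{1,1}\) solutions of
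\(\sigma_k(D^2u)=f\ge0\) in \(\R^n\), where \(k=2\) or \(k=n-1\), and
\(f\) is H\"older continuous and may vanish on any set. We prove that
all \(k\times k\) minors of \(D^2u\) and its \(n-k+1\) smallest
eigenvalues are continuous, with a modulus independent of \(\inf f\).
The other eigenvalues can be discontinuous. We also prove that an
entire solution of \(\sigma_k(D^2u)=0\) with bounded Hessian is a
quadratic polynomial or, up to a linear function, a convex function of
\(k-1\) variables.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the second derivatives of solutions of the
degenerate Hessian equation
\begin{equation}
 \sigma_k(D^2u)=f(x)\ge0 .
 \label{eq}
\end{equation}
Let \(\Gamma_k=\{A\in\Sym(n):\sigma_1(A),\dots,\sigma_k(A)>0\}\). A
function \(u\in C^{1,1}_{\mathrm{loc}}\) is an \emph{admissible
solution} if \(D^2u\in\Gk\) and \eqref{eq} holds almost everywhere. We
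order the eigenvalues as \(\lambda_1\ge\dots\ge\lambda_n\). The
equation fails to be elliptic exactly on the cone
\[
 \cD=\{A\in\Sym(n):A\ge0,\ \rank A\le k-1\}.
\]
Our first theorem says that the Hessian is continuous modulo \(\cD\).

\begin{theorem}
\label{main}
Let \(n\ge3\), \(k\in\{2,n-1\}\), and \(0<\alpha<1\). Let
\(u\in C^{1,1}(B_1)\) be an admissible solution of \eqref{eq} with
\(f\in C^{0,\alpha}(B_1)\). Then
\(\lambda_k(D^2u),\dots,\lambda_n(D^2u)\) and all \(k\times k\) minors
of \(D^2u\) agree almost everywhere with continuous functions. Their
modulus of continuity in \(B_{1/2}\) depends only on
\[
 n,\qquad\alpha,\qquad\|D^2u\|_{L^\infty(B_1)},\qquad
 \|f\|_{C^{0,\alpha}(B_1)}.
\]
Moreover, \(u\) is locally \(C^{2,\alpha}\) in the open set where some
\(k\times k\) minor is nonzero.
\end{theorem}

The list of eigenvalues cannot be enlarged. The function
\(\sum_{i<k}(x_i^+)^2\) solves \eqref{eq} with \(f=0\), and each of its
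first \(k-1\) eigenvalues jumps. Theorem~\ref{main} rests on the
following classification. We call \(u\) a \emph{convex cylinder} if,
after a rotation and the subtraction of a linear function, it is a
convex function of \(x_1,\dots,x_{k-1}\).

\begin{theorem}
\label{liouville}
Let \(n\ge3\) and \(k\in\{2,n-1\}\). Let \(u\) be an admissible
solution of \(\sigma_k(D^2u)=0\) in \(\R^n\), and assume one of the
following.
\begin{enumerate}
\item[(i)] \(D^2u\in L^\infty(\R^n)\).
\item[(ii)] \(u\in C^2(\R^n)\), \(D^2u\) is bounded below, and
\(\sigma_{k+1}(D^2u)\to0\) along every sequence of points at which
\(|D^2u|\to\infty\).
\end{enumerate}
Then \(u\) is a quadratic polynomial or a convex cylinder. For \(k=2\),
condition \textup{(ii)} holds whenever \(u\in C^2\) and
\(\lambda_1\lambda_n\) is bounded below.
\end{theorem}

Some restriction on the Hessian is necessary. A variant of Warren's
example \cite{Warren}, \(u=e^{x_3}(x_1^2+x_2^2-1)\), is an admissible
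entire solution of \(\sigma_2(D^2u)=0\).

\vspace{0.7\baselineskip}

We first recall the regularity theory. For positive \(f\), the
Dirichlet problem was solved by Caffarelli, Nirenberg, and Spruck
\cite{CNS}. In that case a Hessian bound makes the equation uniformly
elliptic, and the Evans--Krylov and Schauder theories give
\(C^{2,\alpha}\) estimates \cite{CC}. Li and Wu \cite{LiWu} recently
proved the interior Hessian bound for \(\sigma_2(D^2u)=1\) in all
dimensions. When \(f\) may vanish, Krylov \cite{Krylov} and Ivochkina,
Trudinger, and Wang \cite{ITW} obtained \(C^{1,1}\) solutions of the
Dirichlet problem for \(f^{1/k}\in C^{1,1}\). That theory stops at
\(C^{1,1}\), because the Evans--Krylov constants degenerate with
\(\inf f\). Theorem~\ref{main} applies to these solutions and shows
which part of the Evans--Krylov theorem survives. Its form is analogous
to the continuity of the gradient outside the degeneracy set for very
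degenerate equations in divergence form \cite{SV,CF}.

\vspace{0.7\baselineskip}

For entire solutions with a positive constant right-hand side, Chang
and Yuan \cite{CY} and Shankar and Yuan \cite{SY} proved that almost
convex, and then semiconvex, solutions of the \(\sigma_2\) equation are
quadratic. Zhou and Zhu \cite{ZZ} treated convex solutions for all
\(k\). Qiu, Yan, Zhou, and Zhu \cite{QYZZ} treated semiconvex solutions
of certain Hessian quotient equations. In these problems the case of a
bounded Hessian follows at once from the Evans--Krylov theorem. With
zero right-hand side it does not, as the convex cylinders show. For
Liouville theorems on bounded solutions of degenerate equations, see
\cite{DK,FMW}. We are not aware of an earlier classification at
quadratic growth.

\vspace{0.7\baselineskip}

For \(k=2\), the minors form the Gauss curvature tensor of the graph,
and the proof has a geometric consequence.

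\begin{corollary}
\label{riemann}
Let \(M\subset\R^{n+1}\), \(n\ge3\), be a \(C^{1,1}\) hypersurface with
nonnegative mean curvature. Define its curvature tensor almost
everywhere by the Gauss equation. If the scalar curvature is
nonnegative and H\"older continuous, then the full curvature tensor is
continuous.
\end{corollary}

Our results cover every \(2\le k\le n-1\) when \(n\le4\), but they have
limits. We do not treat \(3\le k\le n-2\); the restriction on \(k\)
enters only through Proposition~\ref{sub}. We do not know whether
semiconvexity alone suffices in Theorem~\ref{liouville}(ii), and the
conjecture of \cite{CY} on semiconvex solutions of \(\sigma_k=1\),
\(k\ge3\), is not settled here. Our modulus of continuity comes from
compactness and is not explicit.

\vspace{0.7\baselineskip}

Two obstacles have to be overcome. First, the usual subsolutions
\(u_{\xi\xi}\) may be largest on \(\cD\), where no Harnack inequality
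is available. We need a subsolution that vanishes on \(\cD\), and we
use \(-\sigma_{k+1}(D^2u)\). For \(k=n-1\), the Legendre transform of
\(u\) is harmonic, and the required inequality is that of Lewy
\cite{Lewy} and Gleason and Wolff \cite{GW} for the Hessian determinant
of a harmonic function. For \(k=2\), we prove an inequality in all
dimensions; related Jacobi inequalities in dimension three are in
\cite{WY}. The weak Harnack inequality then forces the Hessian to
concentrate at one matrix outside \(\cD\), as in \cite{CaY,SY}.

\vspace{0.7\baselineskip}

Second, our subsolution is not a convex function of the Hessian. Its
differential inequality is therefore known only where \(u\) is smooth,
and concentration is obtained only inside that set. To cross its
boundary we prove a unique continuation statement. For uniformly
elliptic equations such results are due to Armstrong and Silvestre
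\cite{AS}. Here we compare two estimates. Smoothing a solution at scale
\(h\) creates an amount \(O(h^2)\) of \(\sigma_k\), whereas the
boundary of a region where the solution is a nondegenerate quadratic
would create at least a multiple of \(h\).

\vspace{0.7\baselineskip}

Section~2 describes the regular set. Section~3 proves the differential
inequality, and Section~4 proves unique continuation. We prove
Theorem~\ref{liouville} in Section~5, and Theorem~\ref{main} and
Corollary~\ref{riemann} in Section~6.

\section{The regular set}

In this section \(2\le k\le n-1\) is arbitrary.

\subsection{The degenerate cone}

Put \(F(A)=D\sigma_k(A)\) and \(Q(A)=-\sigma_{k+1}(A)\). By
G{\aa}rding's theory \cite{Garding}, \(\Gk\) is a convex cone that
contains the nonnegative matrices, and the polarization of \(\sigma_k\)
is nonnegative on \(\Gk\). Hence, for \(A,B\in\Gk\),
\begin{equation}
 F(A+B)\ge F(A)\ge0,\qquad F(A):B\ge0,\qquad
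 \sigma_k(A+B)\ge\sigma_k(A)+F(A):B.
 \label{garding}
\end{equation}
We also use that \(F(D^2u)\) is divergence free. It follows that
\(\sigma_k(D^2u)\) is weakly continuous along locally uniformly
convergent sequences with bounded Hessians. By convexity of \(\Gk\),
admissibility passes to such limits too.

\begin{lemma}
\label{cone}
If \(A\in\Gk\setminus\cD\), then \(F(A)>0\), and \(\Gk\) coincides with
\(\{\sigma_k\ge0\}\) near \(A\). If in addition \(\sigma_k(A)=0\), then
\(Q(A)>0\).
\end{lemma}

\begin{proof}
The case \(\sigma_k(A)>0\) is standard. Let \(\sigma_k(A)=0\), and
suppose that an eigenvalue \(\sigma_{k-1}(\lambda|i)\) of \(F(A)\)
vanishes, where \(\lambda|i\) omits \(\lambda_i\). Then
\(\sigma_k(\lambda|i)=0\) as well. If two consecutive coefficients of a
monic polynomial with real roots vanish, so do all later ones. Thus
\(\rank A\le k-1\). Now \(\sigma_j(A)\ge0\) for every \(j\), so
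\(A\ge0\) and \(A\in\cD\), a contradiction.

Near \(A\), the function \(\sigma_k\) therefore increases strictly in
the direction \(I\). Since \(A+tI\in\Gamma_k\) for \(t>0\), this gives
the local description of \(\Gk\). The last claim follows from
\(\tr(AF(A)A)=\sigma_1\sigma_k-(k+1)\sigma_{k+1}\).
\end{proof}

\subsection{A small perturbation lemma}

For the geometric application we allow an invertible coefficient matrix
\(a(x)\), and consider
\begin{equation}
 a^TD^2u\,a\in\Gk,\qquad \sigma_k(a^TD^2u\,a)=f\quad\text{a.e.}
 \label{eqa}
\end{equation}
Note that \(\cD\) is invariant under congruence. The next lemma is a
version of Savin's theorem \cite{Savin} and of its nonhomogeneous form
due to Fan \cite{Fan}. The Hessian bound permits a short proof.

\begin{lemma}
\label{perturb}
Let \(P_0\) be a quadratic polynomial with Hessian
\(A_0\in\Gk\setminus\cD\). There are \(\delta,C>0\), depending on
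\(n,k,\alpha,\Lambda,A_0\), with the following property. If \(u\)
solves \eqref{eqa} in \(B_1\), \(|D^2u|\le\Lambda\), and
\[
 \varepsilon:=\|u-P_0\|_{L^\infty(B_1)}
 +\|f-\sigma_k(A_0)\|_{C^{0,\alpha}(B_1)}
 +\|a-I\|_{C^{0,\alpha}(B_1)}\le\delta,
\]
then \(\|u-P_0\|_{C^{2,\alpha}(B_{1/2})}\le C\varepsilon\).
\end{lemma}

\begin{proof}
Fix a closed ball \(\mathcal U\) centered at \(A_0\) such that, on the
doubled ball, \(F\ge cI\) and \(\Gk=\{\sigma_k\ge0\}\). We claim that
there are \(\theta,\delta_0,C_0>0\) for which the following holds. Let
\(P\) be quadratic with Hessian \(B\in\mathcal U\cap\Gk\), and suppose
\[
 \|u-P\|_{L^\infty(B_1)}\le e\le\delta_0,\qquad
 \|f-\sigma_k(B)\|_{L^\infty}+\|a-I\|_{L^\infty}\le\delta_0e.
\]
Then some quadratic polynomial \(P'\) satisfies
\begin{equation}
 \sigma_k(D^2P')=\sigma_k(B),\qquad |D^2P'-B|\le C_0e,\qquad
 \|u-P'\|_{L^\infty(B_\theta)}\le\theta^{2+\alpha}e.
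 \label{step}
\end{equation}

Consider a sequence of data with \(\delta_0\to0\) and
\(B_j\to B_\infty\). Put \(v_j=(u_j-P_j)/e_j\) and
\(A_j=a_j^TD^2u_j\,a_j=D^2u_j+o(e_j)\). By \eqref{garding},
\[
 \overline F_j:=\int_0^1F\bigl((1-s)B_j+sA_j\bigr)\,ds
 \ge\frac1kF(B_j),
\]
and \(\overline F_j\) is bounded above. Also
\(\overline F_j:D^2v_j=o(1)\) in \(L^\infty\). By the Krylov--Safonov
estimate, a subsequence of \(v_j\) converges locally uniformly to a
function \(v\) with \(|v|\le1\).

We check that \(F(B_\infty):D^2v=0\) in the viscosity sense. If a
quadratic \(\phi\) touches \(v\) strictly from above, Bony's maximum
principle gives points where \eqref{eqa} holds and
\(A_j\le M_j:=B_j+e_jD^2\phi+o(e_j)\). Then \(\sigma_k(M_j)\ge f_j\) by
\eqref{garding}, so \(F(B_\infty):D^2\phi\ge0\). If \(\phi\) touches
strictly from below, we get \(A_j\ge M_j\) instead. Were
\(F(B_\infty):D^2\phi>0\), we would have
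\(\sigma_k(M_j)\ge\sigma_k(B_j)+c'e_j\), hence \(M_j\in\Gk\) and
\(f_j\ge\sigma_k(B_j)+c'e_j\). This is impossible.

Let \(p\) be the second-order Taylor polynomial of \(v\) at \(0\). For
suitable \(C_0\) and \(\theta\), depending only on \(\mathcal U\), we
have \(|D^2p|\le C_0/2\) and \(|v-p|\le\theta^{2+\alpha}/2\) in
\(B_\theta\). Since \(F(B_\infty):D^2p=0\), there is \(t_j=o(e_j)\)
such that \(P_j+e_jp+t_j|x|^2\) satisfies \eqref{step} for large \(j\).
This proves the claim.

Fix \(x_0\in B_{1/2}\). A linear change of variables makes
\(a(x_0)=I\), and adding a multiple of \(|x|^2\) to \(P_0\) makes
\(\sigma_k(D^2P_0)=f(x_0)\). Both operations change the data by
\(O(\varepsilon)\). Apply the claim, with \(2\Lambda\) in place of
\(\Lambda\), on the balls of radius \(\theta^j/4\) about \(x_0\), with
\(e=C_1\varepsilon\theta^{j\alpha}\) and \(C_1\) large. For small
\(\delta\), the Hessians stay in \(\mathcal U\cap\Gk\). We obtain a
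quadratic polynomial \(P_{x_0}\), within \(C\varepsilon\) of \(P_0\),
such that \(|u-P_{x_0}|\le C\varepsilon|x-x_0|^{2+\alpha}\) near
\(x_0\), on a ball of fixed radius. The lemma follows.
\end{proof}

Let \(u\) solve \eqref{eqa} with \(a,f\in C^{0,\alpha}\). Its
\emph{regular set} \(\cN\) is the open set of points near which \(u\)
is \(C^{2,\alpha}\) with Hessian outside \(\cD\). Apply
Lemma~\ref{perturb}, after a linear change of variables, to the
rescalings of \(u\) at a point where \(u\) is twice differentiable and
\eqref{eqa} holds. It shows that
\begin{equation}
 D^2u\in\cD\quad\text{a.e. outside }\cN.
 \label{outside}
\end{equation}
If \(a=I\) and \(f=0\), then \(u\) is real analytic in \(\cN\), where
it solves an analytic elliptic equation.

\subsection{Entire solutions without regular points}

\begin{lemma}
\label{cylinder}
If \(u\in C^{1,1}_{\mathrm{loc}}(\R^n)\) and \(D^2u\in\cD\) almost
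everywhere, then \(u\) is a convex cylinder.
\end{lemma}

\begin{proof}
The function \(u\) is convex. Suppose that \(Du(\R^n)\) contains
affinely independent points \(p_0,\dots,p_k\), and let \(V\) be the
span of the vectors \(p_i-p_0\). Since
\(u\ge\max_ip_i\cdot x-C\), the function \(u-p\cdot x\) is coercive on
every translate of \(V\) whenever \(p\) is in the relative interior of
the simplex with vertices \(p_i\). Thus the restriction of \(u\) to
each translate has a gradient image of positive measure. By the area
formula and Fubini's theorem, \(\det(D^2u|_V)>0\) on a set of positive
measure. This contradicts \(\rank D^2u\le k-1\). Hence \(Du\) takes
values in an affine subspace of dimension \(k-1\).
\end{proof}

\section{A subsolution that vanishes on the degenerate cone}

Let \(u\) be a smooth admissible solution of \(\sigma_k(D^2u)=0\) whose
Hessian avoids \(\cD\). Write \(L=F(D^2u):D^2\) and \(Q=Q(D^2u)\).
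Differentiating the equation and using the convexity of \(\Gk\), we get
\begin{equation}
 Lu_i=0,\qquad L(M:D^2u)\ge0\quad\text{for every constant }M\ge0.
 \label{basic}
\end{equation}

\begin{proposition}
\label{sub}
Let \(k\in\{2,n-1\}\), and let
\(\mathcal K\subset\partial\Gamma_k\setminus\cD\) be compact. There is
\(\tau=\tau(\mathcal K)>0\) such that \(Le^{\tau Q}\ge0\) at every
point where \(D^2u\in\mathcal K\).
\end{proposition}

As \(L\) is uniformly elliptic at these points, it suffices to prove
\begin{equation}
 LQ\ge-C(\mathcal K)|DQ|^2.
 \label{goal}
\end{equation}
We use the following form of the reverse Cauchy--Schwarz inequality.

\begin{lemma}
\label{lorentz}
Let \(q(\xi)=\sum d_i\xi_i^2\), where one \(d_i\) is negative and the
others are positive. Let \(c\ne0\) and \(N=\sum c_i^2/d_i\). If
\(N\le0\) and \(c\cdot\xi=0\), then \(q(\xi)\ge0\). If \(N<0\), then
\(q(\xi)\ge(c\cdot\xi)^2/N\) for all \(\xi\).
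\end{lemma}

\begin{proof}
The vector \(\eta=(c_i/d_i)\) has \(q(\eta)=N\), and its
\(q\)-orthogonal complement is \(\{c\cdot\xi=0\}\). A Lorentzian form
is nonnegative on the complement of a timelike or null vector. If
\(N<0\), apply this to \(\xi-(c\cdot\xi)\eta/N\).
\end{proof}

\subsection{The case \(k=n-1\)}

The inequality in this case is that of \cite{Lewy,GW}. We include a
proof.

Here \(Q=-\det D^2u>0\). By Descartes' rule of signs, \(D^2u\) has
exactly one negative eigenvalue. Let \(w(y)\) be the local Legendre
transform of \(u\), where \(y=Du\). Then \(D^2w=(D^2u)^{-1}\), so
\(\Delta w=\sigma_{n-1}/\sigma_n=0\). Since \(Ly_i=0\) and
\(\lambda_i^2\sigma_{n-2}(\lambda|i)=Q\) for each \(i\), we have
\(L=Q\Delta_y\).

At a fixed point let \(D^2w=\operatorname{diag}(b_1,\dots,b_n)\), with
\(b_n<0\) and \(\sum b_i=0\). From \(Q=|\det D^2w|^{-1}\) we find
\begin{equation}
 \Delta_y\log Q=\sum_{p,i,j}\frac{w_{pij}^2}{b_ib_j}
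 =2\sum_{p<i<j}\frac{b_p+b_i+b_j}{b_pb_ib_j}\,w_{pij}^2
 +\sum_p\sum_i d_i^{(p)}w_{pii}^2,
 \label{GWsum}
\end{equation}
where
\[
 d_p^{(p)}=\frac1{b_p^2},\qquad
 d_i^{(p)}=\frac{b_p+2b_i}{b_pb_i^2}\quad(i\ne p).
\]
The coefficients in the first sum on the right are nonnegative: if
\(j=n\), the denominator is negative and the numerator is nonpositive.
For each \(p\) we have \(\sum_iw_{pii}=0\), so we apply
Lemma~\ref{lorentz} with \(c=(1,\dots,1)\).

Let \(p<n\) and \(t=\sum_{i\ne p,n}b_i\). Only \(d_n^{(p)}\) is
negative. The function \(b^2/(b_p+2b)\) is superadditive for \(b>0\),
so
\[
 N\le b_p^2+\frac{b_pt^2}{b_p+2t}-\frac{b_p(b_p+t)^2}{b_p+2t}=0.
\]
Let \(p=n\), and scale so that \(b_n=-1\). If all \(b_i\le1/2\), the
coefficients are nonnegative. Otherwise one of them equals \(1-t\) with
\(t<1/2\). Superadditivity of \(b^2/(1-2b)\) on \((0,1/2)\) gives
\[
 N\le1+\frac{t^2}{1-2t}-\frac{(1-t)^2}{1-2t}=0.
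\]
Thus \eqref{GWsum} is nonnegative. Hence \(L\log Q\ge0\) and
\(LQ\ge0\), which proves \eqref{goal} for \(k=n-1\).

\subsection{The case \(k=2\)}

With \(A=D^2u\), we have \(F=\sigma_1I-A\) and
\(3Q=\sigma_1^3-\tr A^3\). Fix a point where \(A\) is diagonal.
Multiplying \(u\) by a constant, which is bounded above and below in
terms of \(\mathcal K\), we may assume
\[
 \sum_i\lambda_i=\sum_i\lambda_i^2=1.
\]
We do not order the eigenvalues in this subsection. Put
\(\mu_i=1-\lambda_i>0\) and \(S_p=\sum_iu_{pii}\). Differentiating the
equation gives
\[
 S_p=\sum_i\lambda_iu_{pii},\qquad
 Lu_{pp}=\sum_{i,j}u_{pij}^2-S_p^2.
\]
Also \(Q_p=S_p-\sum_i\lambda_i^2u_{pii}\), and
\begin{align*}
 LQ&=\sum_p(1-\lambda_p^2)Lu_{pp}
 +\sum_p\mu_p\Bigl(2S_p^2-\sum_{i,j}(\lambda_i+\lambda_j)u_{pij}^2\Bigr)\\
 &=\sum_p\mu_p\Bigl(\mu_pS_p^2+\sum_{i,j}(\mu_i+\mu_j-\mu_p)u_{pij}^2\Bigr).
\end{align*}
For three distinct indices, the total coefficient of \(u_{pij}^2\) is
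\[
 2(1-\lambda_p-\lambda_i-\lambda_j)^2
 +4(1-\lambda_p^2-\lambda_i^2-\lambda_j^2)\ge0.
\]
Collecting the other terms, we obtain
\begin{equation}
 LQ\ge\sum_p\mu_pq_p,\qquad
 q_p=\mu_p(S_p^2+u_{ppp}^2)+\sum_{i\ne p}(4\mu_i-\mu_p)u_{pii}^2.
 \label{qp}
\end{equation}

Fix \(p\), and write \(Z=\lambda_p\) and \(m=(3+Z)/4\in(1/2,1)\), so
that \(4\mu_i-\mu_p=4(m-\lambda_i)\). If no index \(i\ne p\) has
\(\lambda_i>m\), then \(q_p\ge0\). Otherwise let \(X=\lambda_l>m\) with
\(l\ne p\), and put \(Y=(\sum_{i\ne l,p}\lambda_i^2)^{1/2}\). Then
\(X^2+Y^2+Z^2=1\), and
\begin{equation}
 2m^2-X^2-Y^2=\tfrac18(1+3Z)^2\ge0.
 \label{twom}
\end{equation}
Hence \(Y<m\), and \(q_p\) has exactly one negative coefficient. If
\(Y=0\), then \(XZ=\sigma_2=0\) and \(A\in\cD\). By compactness,
\begin{equation}
 Y\ge c(\mathcal K)>0.
 \label{Ylower}
\end{equation}

We regard \(q_p\) as a diagonal form in the \(n+1\) variables \(S_p\)
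and \(u_{pii}\). For \(0\le\beta\le1\), let
\(c(t)=t\bigl(1-\beta(m-t)\bigr)\). The two formulas for \(S_p\) and
\(Q_p\) give
\begin{equation}
 \sum_ic(\lambda_i)u_{pii}-c(1)S_p=-\beta Q_p.
 \label{functional}
\end{equation}
For this linear functional, the number in Lemma~\ref{lorentz} is
\[
 N=\frac{c(1)^2+c(Z)^2}{1-Z}
 +\sum_{i\ne p}\frac{c(\lambda_i)^2}{4(m-\lambda_i)}.
\]
Since \(\beta m\le1\), the function \(c(t)^2/(t^2(m-t))\) attains its
maximum over \(|t|\le Y\) at \(t=Y\). The terms with \(i\ne l,p\)
therefore sum to at most \(c(Y)^2/(4(m-Y))\). Expanding in \(\beta\),
we get
\begin{equation}
 4N\le\frac{4(1+Z^2)}{1-Z}-G-4\beta Z^2+\frac{\beta^2}2H,
 \label{Nbound}
\end{equation}
where
\[
 G=\frac{X^2}{X-m}-\frac{Y^2}{m-Y},\qquad
 H=5Z^2(1-Z)+2X^2(1-X)+2Y^2(1-Y).
\]
Take \(\beta=0\) if \(Z\ge0\), and \(\beta=4Z^2/H\le4/5\) if \(Z<0\).
Then \(-4N\ge E\), with \(E\) as in the next lemma.

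\begin{lemma}
\label{scalar}
Let \(X^2+Y^2+Z^2=1\), \(Y\ge0\), and \(X>m=(3+Z)/4\). Define
\[
 E=G-\frac{4(1+Z^2)}{1-Z}\quad\text{if }Z\ge0,\qquad
 E=G+\frac{8Z^4}H-\frac{4(1+Z^2)}{1-Z}\quad\text{if }Z<0.
\]
Then \(E\ge Y^2/400\).
\end{lemma}

\begin{proof}
We first show that \(E\ge0\) when \(Y=0\). If \(Z\ge0\), then
\(X\le1-Z^2/2\) gives \(0<4(X-m)\le(1+Z)(1-2Z)\). Hence
\[
 G\ge\frac{4(1-Z)}{1-2Z}\ge\frac{4(1+Z^2)}{1-Z}.
\]
If \(Z<0\), write \(X=(1-t^2)/(1+t^2)\) and \(Z=2t/(1+t^2)\). Put
\[
 K=1-2t-7t^2=4(1+t^2)(X-m)>0,\qquad J=6+2t+t^2>0.
\]
Then \(H=4t^2(1-t)^2J/(1+t^2)^3\), and
\begin{align*}
 \frac{(1+t^2)(1-t)^2}4\,E
 &=\frac{(1-t)^4(1+t)^2}K-(1+6t^2+t^4)+\frac{8t^2}J\\
 &=\frac{8t^3(2+5t+t^3)}K+\frac{8t^2}J
 =\frac{8t^2(1+5t+t^2+t^3)^2}{KJ}\ge0.
\end{align*}

Now keep \(Z\) fixed, and move along the circular arc from \(Y=0\) to
the given point. On this arc \(X>m>Y\), by \eqref{twom}. We use the
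parameter \(s=X+Y\), which increases from \(s_0=\sqrt{1-Z^2}\). Then
\(XY=(s^2-s_0^2)/2\). Put
\[
 \Pi=(X-m)(Y-m)<0,\qquad d=2m-s.
\]
By \eqref{twom}, \(-2\Pi=ds-(1+3Z)^2/8\le ds\). In particular \(d>0\)
and \(\Pi+md\ge d^2/2\). Differentiating \(G=(sXY-ms_0^2)/\Pi\), we
find
\[
 \frac{dG}{ds}=\frac{XY(\Pi+md)}{\Pi^2}\ge\frac{2XY}{s^2},
 \qquad \frac{dH}{ds}=6XY.
\]
If \(Z<0\), then \(H\ge5Z^2s\). Indeed, \(X\le1\) and
\(Y\le1/\sqrt2\), so
\[
 H-5Z^2s\ge2Y^2(1-Y)-5Z^2(Y-|Z|)
 \ge2Y^2(1-Y)-\tfrac{20}{27}Y^3\ge0.
\]
For either sign of \(Z\), we conclude from \(s^2\le2\) that
\[
 \frac{dE}{ds}\ge\Bigl(2-\frac{48}{25}\Bigr)\frac{XY}{s^2}
 \ge\frac{XY}{25}\ge\frac{s_0(s-s_0)}{25}.
\]
Finally, \(s_0>1/2\) and \(s-s_0=2XY/(s+s_0)\ge Y/2\). Integration
proves the lemma.
\end{proof}

Thus \(N\le-Y^2/1600\). Lemma~\ref{lorentz} and \eqref{functional} give
\(q_p\ge-1600\,Q_p^2/Y^2\). Together with \eqref{qp} and
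\eqref{Ylower}, this proves \eqref{goal} for \(k=2\), and completes the
proof of Proposition~\ref{sub}.

\section{Continuation of a nondegenerate quadratic}

The result of this section holds for every \(2\le k\le n-1\).

\begin{proposition}
\label{continuation}
Let \(U\) be an admissible solution of \(\sigma_k(D^2U)=0\) in
\(\R^n\) with bounded Hessian. If \(D^2U=A_0\notin\cD\) in some ball,
then \(D^2U\equiv A_0\).
\end{proposition}

\begin{proof}
Let \(\Omega=\{D^2U=A_0\}\), a measurable set that we may assume
contains \(B_\rho\). Put \(g=F(A_0):D^2U\). By \eqref{garding},
\(g\ge0\). Also \(g=k\sigma_k(A_0)=0\) on \(\Omega\). Call \(z\) an
\emph{\(h\)-interface point} if \(|\Omega\cap B_h(z)|=|B_h|/2\).

We first claim that there is \(\varepsilon_0>0\) such that
\begin{equation}
 h^{-n}\int_{B_{4h}(z)}g\ge\varepsilon_0
 \quad\text{at every \(h\)-interface point, for all }h>0.
 \label{gap}
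\end{equation}
Otherwise, rescaling and subtracting affine functions gives solutions
\(V_j\to V\) in \(C^1(B_4)\) with uniformly bounded Hessians, such that
\(F(A_0):D^2V_j\to0\) in \(L^2(B_4)\) and \(D^2V_j=A_0\) on exactly
half of \(B_1\). Since \(F(A_0)>0\), the limit \(V\) is analytic, and
the interior \(W^{2,2}\) estimate gives \(D^2V_j\to D^2V\) in
\(L^2(B_3)\). Thus \(D^2V=A_0\) on a set of positive measure, hence
everywhere. By Lemma~\ref{perturb}, \(B_{3/2}\) lies in the regular set
of \(V_j\) for large \(j\). So \(V_j\) is analytic there, and
\(D^2V_j=A_0\) on all of \(B_1\). This contradiction proves
\eqref{gap}.

Next let \(U_t=e^{t\Delta}U\) and \(A_t=D^2U_t\). The matrix \(A_t\) is
an average of \(D^2U\), so it is bounded and belongs to \(\Gk\). For
\(0\le\eta\in C_c^\infty(\R^n)\), two integrations by parts give
\[
 \frac d{dt}\int\eta\,\sigma_k(A_t)
 =\int\eta\,F(A_t):D^2\Delta U_t
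 =\int\Delta U_t\,F(A_t):D^2\eta\le C_\eta.
\]
As \(A_t\to D^2U\) almost everywhere when \(t\downarrow0\), we obtain
\begin{equation}
 \int_{B_R}\sigma_k(A_{h^2})\le C_Rh^2\qquad(R,h>0).
 \label{upper}
\end{equation}

Suppose that \(x\) is within distance \(h\) of an \(h\)-interface point
\(z\). The heat kernel at time \(h^2\), centered at \(x\), is at least
\(ch^{-n}\) on \(B_{4h}(z)\). Splitting the average over \(\Omega\) and
its complement, we write \(A_{h^2}(x)=\theta A_0+B\), with
\(\theta\ge c\) and \(B\in\Gk\). By \eqref{garding} and \eqref{gap},
\begin{equation}
 \sigma_k(A_{h^2}(x))\ge\theta^{k-1}F(A_0):B
 =\theta^{k-1}(e^{h^2\Delta}g)(x)\ge c_1>0.
 \label{lower}
\end{equation}

Assume now that \(|B_R\setminus\Omega|>0\) for some \(R\). The density
of \(\Omega\) in \(B_h(x)\) is continuous in \(x\), and equals one on
\(B_{\rho/2}\) if \(h<\rho/2\). By the Lebesgue density theorem, for
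all small \(h\) it is less than \(1/2\) on a subset of \(B_R\) whose
measure is bounded below. Hence the rays from the origin that contain
an \(h\)-interface point \(z\) with \(\rho/2\le|z|\le R\) have angular
measure bounded below. In polar coordinates, it follows that
\eqref{lower} holds on a subset of \(B_{R+1}\) of measure at least
\(c_2h\). This contradicts \eqref{upper} as \(h\downarrow0\).
\end{proof}

\section{Rigidity of entire solutions}

\begin{proof}[Proof of Theorem~\ref{liouville}]
If \(\cN\) is empty, then \(u\) is a convex cylinder by
\eqref{outside} and Lemma~\ref{cylinder}. We assume that \(\cN\) is not
empty, and prove that \(u\) is quadratic.

We begin with a construction common to both cases. The number
\(q=\sup_\cN Q(D^2u)\) is positive and finite. Under either hypothesis,
the set
\[
 \cS=\overline{\{D^2u(x):x\in\cN,\ Q(D^2u(x))\ge q/2\}}
\]
is a compact subset of \(\partial\Gamma_k\setminus\cD\). Let \(\tau\)
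be given by Proposition~\ref{sub} for \(\cS\), and put
\[
 \Phi(A)=e^{\tau Q(A)}+M:A,\qquad M\in\Sym(n).
\]
The function \(M\mapsto\max_\cS\Phi\) is convex, and every maximizer is
a subgradient of it. The maximizer is therefore unique for almost every
\(M\). Fix such an \(M>0\), with maximizer \(A_0\). If \(M\) is small
enough, there is \(\delta>0\) such that
\[
 \Phi\le\Phi(A_0)-\delta\quad\text{on }\cS\cap\{Q\le2q/3\}.
\]
On \(\cN\), define
\[
 v=\begin{cases}
 \min\{\Phi(A_0)-\Phi(D^2u),\delta\},&Q(D^2u)\ge q/2,\\
 \delta,&Q(D^2u)<q/2.
 \end{cases}
\]
Then \(v\) is continuous and \(\inf v=0\). By uniqueness of the
maximizer, \(v(x_j)\to0\) implies \(D^2u(x_j)\to A_0\).

On \(\{v<\delta\}\), the operator \(L\) is uniformly elliptic, and
\(Lv\le0\) by Proposition~\ref{sub} and \eqref{basic}. At a point where
\(v=\delta\), any test function touching \(v\) from below has
nonpositive Hessian. Hence \(v\) is a viscosity supersolution of a
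Pucci minimal equation in \(\cN\). The weak Harnack inequality
\cite[Theorem~4.8]{CC} gives \(p_0,C>0\) such that
\begin{equation}
 r^{-n}\int_{B_{r/2}(x)}v^{p_0}\le Cv(x)^{p_0}
 \quad\text{whenever }B_r(x)\subset\cN.
 \label{harnack}
\end{equation}

Assume (i). Choose \(x_j\in\cN\) with \(v(x_j)\to0\). Let
\(r_j=\dist(x_j,\R^n\setminus\cN)\) if \(\cN\ne\R^n\), and let
\(r_j=j+|x_j|\) otherwise. Set
\[
 u_j(x)=\frac{u(x_j+r_jx)-u(x_j)-r_jDu(x_j)\cdot x}{r_j^2}.
\]
A subsequence converges locally uniformly to an entire admissible
solution \(U\) with bounded Hessian. By \eqref{harnack},
\(D^2u_j\to A_0\) in measure on \(B_{1/2}\), so \(D^2U=A_0\) there.
Proposition~\ref{continuation} gives \(D^2U\equiv A_0\).
Lemma~\ref{perturb}, applied on \(B_4\), now shows that \(u_j\to U\) in
\(C^{2,\alpha}(B_2)\). In particular \(B_{2r_j}(x_j)\subset\cN\) for
large \(j\), which forces \(\cN=\R^n\). The balls \(B_{r_j}(x_j)\) then
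contain \(B_j\), and we conclude that \(D^2u\equiv A_0\).

Assume (ii). Since \(u\in C^2\), we have \(\cN=\{Q(D^2u)>0\}\), and
\(v\) extends continuously to \(\R^n\) by the value \(\delta\). We use
the Legendre--Lewy transform, as in \cite{CY,SY}. Choose \(\kappa\)
with \(D^2u+\kappa I\ge I\), and let \(w\) be the Legendre transform of
\(u+\kappa|x|^2/2\). The map \(y=Du+\kappa x\) is a \(C^1\)
diffeomorphism of \(\R^n\), and
\[
 0<D^2w=(D^2u+\kappa I)^{-1}\le I.
\]
On \(\{v<\delta\}\) we have \(Ly_i=0\). Thus
\[
 L=\bigl[(D^2u+\kappa I)F(D^2u)(D^2u+\kappa I)\bigr]:D_y^2,
\]
and this operator is uniformly elliptic there. So \(v\) is also a Pucci
supersolution in the variable \(y\in\R^n\). Since \(\inf v=0\), the
weak Harnack inequality shows that the average of \(v^{p_0}\) over
\(\{|y|<R\}\) tends to zero as \(R\to\infty\). Because \(D^2w\) is
bounded, it follows that
\[
 R^{-2}w(Ry)\longrightarrow\tfrac12\,y^T(A_0+\kappa I)^{-1}y
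\]
locally uniformly. Taking Legendre transforms, we find that
\(u_R(x)=R^{-2}u(Rx)\) converges locally uniformly to
\(\frac12x^TA_0x\).

Each \(u_R\) solves \(\mathcal E(D^2u_R)=0\), where
\(\mathcal E(A)=\sup\{t:A-tI\in\Gk\}\). This operator is degenerate
elliptic, and by Lemma~\ref{cone} it is smooth and uniformly elliptic
near \(A_0\). For such an operator, Savin's theorem
\cite[Theorem~1.1]{Savin} bounds the \(C^{2,\alpha}(B_{1/2})\) norm of
every solution in \(B_1\) that is sufficiently close to
\(\frac12x^TA_0x\) in \(L^\infty\). Hence
\([D^2u]_{C^{0,\alpha}(B_{R/2})}\le CR^{-\alpha}\) for large \(R\), and
\(u\) is quadratic.

It remains to check the last assertion. On \(\partial\Gamma_2\) we have
\(|\lambda|=\sigma_1\le n\lambda_1\) and \(\lambda_n\le0\). From
\(0=\sigma_2\ge\lambda_1\lambda_2-n^2\lambda_1|\lambda_n|\) we get
\(|\lambda_i|\le C|\lambda_n|\) for \(i\ge2\). Therefore
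\(|\sigma_3|\le C\lambda_1\lambda_n^2\). If \(\lambda_1|\lambda_n|\) is
bounded, then \(\lambda_n\) is bounded and
\(|\sigma_3|\le C/\lambda_1\). This gives (ii).
\end{proof}

\section{The interior modulus of continuity}

We now show that a quantitative distance from \(\cD\) at one point
controls the Hessian on a ball of definite size.

\begin{proposition}
\label{radius}
Let \(k\in\{2,n-1\}\), \(\Lambda\ge1\), and \(0<\eta\le\delta/2\).
There is \(\rho=\rho(n,\alpha,\Lambda,\delta,\eta)>0\) with the
following property. Let \(u\) solve \eqref{eqa} in \(B_1\), with
\[
 \|D^2u\|_{L^\infty}+\|f\|_{C^{0,\alpha}}
 +\|a\|_{C^{0,\alpha}}+\|a^{-1}\|_{L^\infty}\le\Lambda.
\]
If \(x_0\in\cN\cap B_{1/2}\) and \(\dist(D^2u(x_0),\cD)\ge\delta\),
then
\begin{equation}
 B_\rho(x_0)\subset\cN,\qquad
 |D^2u-D^2u(x_0)|\le\eta\quad\text{in }B_\rho(x_0).
 \label{ball}
\end{equation}
\end{proposition}

\begin{proof}
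Otherwise there are data \((u_j,f_j,a_j,x_j)\) for which the largest
radius \(r_j>0\) satisfying \eqref{ball} tends to zero. Put
\[
 U_j(x)=\frac{u_j(x_j+r_jx)-u_j(x_j)-r_jDu_j(x_j)\cdot x}{r_j^2}.
\]
Along a subsequence, \(U_j\to U\) locally uniformly in \(\R^n\), and
\(D^2U_j(0)\to A_0\) with \(\dist(A_0,\cD)\ge\delta\). The rescaled
functions \(f_j\) and \(a_j\) converge in \(C^{0,\alpha}\) on bounded
sets to constants \(c\ge0\) and \(a_0\), with \(a_0\) invertible. Thus
\(U(a_0x)\) is an entire admissible solution of \(\sigma_k=c\) with
bounded Hessian. Moreover, \(|D^2U-A_0|\le\eta\) almost everywhere in
\(B_1\), so \(D^2U\notin\cD\) there.

If \(c=0\), then \(U\) is quadratic by Theorem~\ref{liouville}(i). If
\(c>0\), the Hessians lie in a compact subset of \(\Gamma_k\), where
\(\sigma_k^{1/k}\) is concave and uniformly elliptic. The Evans--Krylov
estimate on large balls \cite[Chapter~6]{CC} again shows that \(U\) is
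quadratic. In both cases its Hessian is outside \(\cD\).

Apply Lemma~\ref{perturb} to \(U_j(a_0x)\) on a large fixed ball. It
gives \(U_j\to U\) in \(C^{2,\alpha}(B_2)\). Hence \eqref{ball} holds
with radius \(2r_j\) for large \(j\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The argument applies to \eqref{eqa} as well. Let \(\Psi\) be any
continuous function on \(\Sym(n)\) that vanishes on \(\cD\), such as
one of \(\lambda_k,\dots,\lambda_n\) or a \(k\times k\) minor. Define
\(\psi=\Psi(D^2u)\) on \(\cN\) and \(\psi=0\) elsewhere. By
\eqref{outside}, \(\psi=\Psi(D^2u)\) almost everywhere.

Given \(\varepsilon>0\), choose \(\delta\) so that
\(|\Psi(A)-\Psi(B)|\le\varepsilon\) whenever \(|A|\le\Lambda\) and
\(|A-B|\le\delta\). Let \(\rho\) be given by Proposition~\ref{radius}
with \(\eta=\delta/2\), and take \(x,x'\in B_{1/2}\) with
\(|x-x'|<\rho\). If one of these points is regular and has Hessian at
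distance at least \(\delta\) from \(\cD\), then \eqref{ball} gives
\(|\psi(x)-\psi(x')|\le\varepsilon\). If not, then
\(|\psi(x)|,|\psi(x')|\le\varepsilon\). This proves the uniform
modulus in \(B_{1/2}\). Translation and scaling give continuity in all
of \(B_1\). Finally, the set where some \(k\times k\) minor is nonzero
is contained in \(\cN\), where \(u\) is locally \(C^{2,\alpha}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{riemann}]
Write \(M\) locally as the graph of \(u\), and put
\[
 W=\sqrt{1+|Du|^2},\qquad a=W^{-1/2}(I+Du\otimes Du)^{-1/2}.
\]
The matrix \(a\) is Lipschitz, and the eigenvalues of \(a^TD^2u\,a\)
are the principal curvatures. Hence \(u\) solves \eqref{eqa} with
\(k=2\), where \(2f\) is the scalar curvature. The components of the
curvature tensor are \(W^{-2}(u_{il}u_{jm}-u_{im}u_{jl})\). They are
continuous by the preceding proof.
\end{proof}

\end{document}
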